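\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\theoremstyle{definition}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\oo}{\mathfrak o}\newcommand{\pp}{\mathfrak p}\newcommand{\uu}{\mathfrak u}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathrm C}\newcommand{\V}{\mathrm V}\newcommand{\Iw}{\mathcal I}
\newcommand{\KK}{\mathcal K}\newcommand{\TT}{\mathcal T}\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\Hom}{Hom}
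\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nil}{Nil}\DeclareMathOperator{\St}{St}\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ar}{ar}\DeclareMathOperator{\av}{av}\DeclareMathOperator{\pr}{pr}
\newcommand{\ram}{\mathrm{ram}}\newcommand{\cyc}{\mathrm{cyc}}

\title{The $\ell$-modular theory of local newforms and Deligne operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F$ be a non-archimedean local field and $\ell$ a prime not dividing the cardinality of its residue field. We prove existence and uniqueness of newforms, and count oldforms, for all generic $\ell$-modular representations of $\GL_n(F)$. When $F$ has characteristic zero, we extend the newform theorem of Atobe--Kondo--Yasuda to all irreducible $\ell$-modular representations. Fixed vectors must then be replaced by traces. The level is read off from the non-nilpotent Deligne representations of Kurinczuk--Matringe.
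\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field, with ring of integers $\oo$, maximal ideal $\pp$, and residue field $k$ of cardinality $q$ and characteristic $p$. Fix a prime $\ell\neq p$. Representations are smooth, with coefficients in $\Ql$ (the $\ell$-adic case) or in $\Fl$ (the $\ell$-modular case). Put $G_n=\GL_n(F)$.

Let $K_n(m)$ be the group of matrices in $\GL_n(\oo)$ with last row congruent to $(0,\dots,0,1)$ modulo $\pp^m$. A generic $\ell$-adic representation of $G_n$ first acquires $K_n(m)$-fixed vectors when $m$ is the Artin conductor of its parameter, and these \emph{newforms} then form a line. This is due to Casselman for $n=2$, and to Jacquet, Piatetski-Shapiro and Shalika in general \cite{JPSS,Jac,Mat}. Reeder \cite{Ree} counted the fixed vectors of higher level. Atobe, Kondo and Yasuda \cite{AKY} extended the theorem to all irreducible representations, for $F$ of characteristic zero, using a larger family of groups.

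Girsch and Kurinczuk \cite{GK} ask whether the theory extends to $\ell$-modular representations (for $n=2$, see also \cite{Vig89}). They compute the conductor of supercuspidal and of depth zero cuspidal representations, and prove uniqueness for depth zero and for unramified minimax cuspidals. They expect their conductor formula to hold for all cuspidals, and leave the non-cuspidal generic case to future work.

There are two obstacles. Taking fixed vectors is not exact modulo $\ell$. Moreover, the nilpotent parameter $\V(\pi)$ of Vign\'eras \cite{Vig01} has the wrong conductor: it can be unramified when $\pi$ is cuspidal. Kurinczuk and Matringe \cite{KM} met a similar problem with $L$-factors. Their solution was to allow Deligne operators which are not nilpotent, and to replace $\V(\pi)$ by a parameter $\C(\pi)$ in which every cycle carries a bijective operator. In this article we show that $\C(\pi)$ also governs newforms.

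We need a few definitions to state our results. The \emph{Artin conductor} of a Deligne representation $(\Phi,U)$ of the Weil group is
\[\ar(\Phi,U)=\sw(\Phi)+\dim\Phi-\dim\Ker(U)^{I_F},\]
where $\sw$ is the Swan conductor and $I_F$ the inertia group. For a generic $\ell$-modular representation $\pi$ we put
\[c(\pi)=\begin{cases}\ar(\C(\pi))&\text{if }q\not\equiv1\bmod\ell,\\ \ar(\C(\pi))-b(\pi)&\text{if }q\equiv1\bmod\ell,\end{cases}\]
where $b(\pi)$ is the number of unramified characters of $F^\times$ whose multiplicity in the supercuspidal support of $\pi$ is prime to $\ell$.

\begin{mainone}[Theorem \ref{generic}]
Let $\pi$ be a generic $\Fl$-representation of $G_n$, $n\geq1$. Then $\pi^{K_n(m)}=0$ for $m<c(\pi)$, and
\[\dim\pi^{K_n(m)}=\binom{m-c(\pi)+n-1}{n-1}\qquad\text{for }m\geq c(\pi).\]
\end{mainone}

In particular newforms exist and are unique, and the expectation of \cite[\S3.2]{GK} holds (Corollary \ref{cuspidal}).

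Now let $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ be a partition, of size $|\lambda|$ and with $r(\lambda)\leq n$ non-zero parts. Following \cite{AKY}, let $K_n(\lambda)$ be the group of matrices in $\GL_n(\oo)$ whose row $n+1-i$ agrees with that of the identity modulo $\pp^{\lambda_i}$, for all $i$. Write $\lambda<\mu$ if $\lambda_i<\mu_i$ at the last index where they differ.

For a compact open subgroup $K$, let $\Tr_K(\pi)\subseteq\pi^K$ be the image of the operator $\int_K\pi(g)\,dg$. We call its elements \emph{traces}. In characteristic zero every fixed vector is a trace. Finally, if $\sigma$ is irreducible with Zelevinsky multisegment $\m$, let $\kappa(\sigma)$ be the partition with
\[\kappa(\sigma)_i=\sum\bigl(\deg\rho+\sw(\rho)\bigr),\]
the sum being over the segments $[a,b]_\rho$ of $\m$ of length at least $i$.

\begin{maintwo}[Theorem \ref{general}]
Suppose that $F$ has characteristic zero. Let $\pi$ be an irreducible $\Fl$-representation of $G_n$, and $\C(\pi)=[\Phi,U]$. Let $\pi^\ram$ be the irreducible representation whose $\C$-parameter is the quotient of $(\Phi,U)$ by $\Ker(U)^{I_F}$, and put $\lambda_\pi=\kappa(\pi^\ram)$. Then:
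\begin{enumerate}[(1)]
\item $|\lambda_\pi|=\ar(\C(\pi))$;
\item $\Tr_{K_n(\lambda_\pi)}(\pi)$ is one-dimensional;
\item $\Tr_{K_n(\lambda)}(\pi)=0$ if $\lambda<\lambda_\pi$ or if $|\lambda|<|\lambda_\pi|$.
\end{enumerate}
\end{maintwo}

Neither theorem restricts $\ell$. The use of traces is necessary: in Example \ref{counter} we give a representation of $G_6$ for which no choice of $\lambda_\pi$ makes (2) and (3) true for fixed vectors. The hypothesis on $F$ is needed only because we quote \cite{AKY} for the $\ell$-adic representations attached to a single segment.

The proofs split the fixed vectors according to the eigenvalues of Hecke operators of the type studied in \cite{KY,AKY}. We show that the part on which these operators are nilpotent is an exact functor, so that it can be computed in characteristic zero. The other parts come from spherical vectors in Jacquet modules. We control these in the affine Hecke algebra, by a straightening argument modelled on the Garnir relations, and this is where the kernel of the Deligne operator appears. The Mackey formula and the representation $\pi^\ram$ are taken over from the complex case \cite{AKY}. The description of derivatives by the sign character is due, in characteristic zero, to Chan and Savin \cite{CS}.

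For non-generic $\pi$ we also find the least size of a level with non-zero fixed vectors (Remark \ref{last}). We do not know whether the fixed vectors at the first level for the order $<$ always form a line.

\section{General notations}

We let $R$ denote $\Ql$ or $\Fl$, and fix compatible square roots of $q$ in these fields. Congruences for $q$ are modulo $\ell$, and $e$ is the least positive integer with $1+q+\dots+q^{e-1}\equiv0$. Let $\varpi$ be a uniformizer and $\nu=|\det|$.

We put $K_n=\GL_n(\oo)$. We write $K_n^1$ for its first congruence subgroup and $\Iw_n$ for its upper triangular Iwahori subgroup. The group $G_0$ is trivial. Normalized parabolic induction is written $\times$. We write $r_d$ for the normalized Jacquet functor along the upper triangular parabolic subgroup with Levi factor $G_d\times G_{n-d}$, and $t_d=\mathrm{diag}(\varpi1_d,1_{n-d})$. The $j$-th Bernstein--Zelevinsky derivative of $V$ is $V^{(j)}$. The Grothendieck ring of finite length representations of all the $G_n$ is $\mathcal R_R$. Generic representations are irreducible by definition.

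\section{Representations of $G_n$ and their parameters}

\subsection{Multisegments}

Our segments $[a,b]_\rho=(\nu^a\rho,\dots,\nu^b\rho)$ have $\rho$ supercuspidal. For a multisegment $\m=\sum\Delta_i$ we put $I(\m)=\prod Z(\Delta_i)$. We let $\mu(\m)_i$ be the number of segments of length at least $i$, and obtain $\m^-$ by deleting the last term of each segment. We call $\m$ \emph{unramified} if every $\rho$ is an unramified character. When $q\not\equiv1$, a \emph{period} is an unramified multisegment $\sum_{i=0}^{e-1}[a+i,b+i]_\chi$.

We use the following facts from \cite[V]{Vig98} and \cite{MS14}.
\begin{enumerate}[(Z1)]
\item The map $\m\mapsto Z(\m)$ is a bijection onto the irreducible representations, and $Z(\m)$ is generic if and only if all segments have length one. It occurs once in $I(\m)$. If $\m$ lies on one line $\{\nu^i\rho\}$, the other subquotients $Z(\n)$ have $\mu(\n)$ strictly dominated by $\mu(\m)$. In particular the $I(\m)$ form a basis of $\mathcal R_R$. The product $Z(\m)\times Z(\n)$ contains $Z(\m+\n)$, and is irreducible if $\m$ and $\n$ have no line in common.
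\item If $\m$ is unramified with $h$ segments, then $Z(\m)^{(j)}=0$ for $j>h$, and $Z(\m^-)$ is a subquotient of $Z(\m)^{(h)}$.
\item Suppose $q\not\equiv1$. Then $Z(\m)$ has an Iwahori-fixed vector if and only if $\m$ is unramified and contains no period. Its cuspidal support contains no unramified character if and only if the unramified part of $\m$ is a sum of periods. A product $\pi_1\times\pi_2$ of irreducible representations of these two respective kinds is irreducible, and every irreducible representation is such a product.
\item A supercuspidal $\Fl$-representation $\rho$ has a cuspidal lift $\tilde\rho$, and $Z([a,b]_{\tilde\rho})$ reduces to $Z([a,b]_\rho)$.
\end{enumerate}

\subsection{The $\C$-parameter}

The Zelevinsky involution $\pi\mapsto\pi^*$ preserves cuspidal support and commutes with irreducible products \cite{MS15}. The characterization of $\V$ recalled in \cite[\S6.2]{KM} gives
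\[\V(Z(\m)^*)=\bigoplus_{[a,b]_\rho\in\m}[a,b]\otimes\V(\rho).\]
Here $[a,b]=\nu^a\oplus\dots\oplus\nu^b$, with a nilpotent operator whose kernel is $\nu^b$. We put $\sw(\pi)=\sw(\V(\pi))$. It is additive over the supercuspidal support and is preserved by lifting. Note that $|\kappa(\sigma)|=\deg\sigma+\sw(\sigma)$.

A \emph{cycle} is a sum $\bigoplus_{\Psi'}[0,r-1]\otimes\Psi'$, where $\Psi'$ runs over the distinct twists $\nu^i\Psi$ of an irreducible $\Psi$. To obtain $\C(\pi)$, one extracts from $\V(\pi)$ as many cycles as possible. Each is replaced by an indecomposable Deligne representation with the same underlying representation and a bijective operator \cite[\S6.3]{KM}. The map $\C$ is injective.

\begin{definition}
If $q\equiv1$, put $\pi^\ram=\pi$ and $h(\pi)=0$. Otherwise write $\pi=Z(\n)^*\times\pi_2$ as in (Z3). Put $\pi^\ram=Z(\n^-)^*\times\pi_2$, and let $h(\pi)$ be the number of segments of $\n$.
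\end{definition}

Since $\n^-$ contains no period, $\pi^\ram$ is irreducible.

\begin{lemma}\label{kernel}
Let $\C(\pi)=[\Phi,U]$. Then $\Ker(U)^{I_F}$ has dimension $h(\pi)$, and the quotient by it represents $\C(\pi^\ram)$. In particular $|\kappa(\pi^\ram)|=n+\sw(\pi)-h(\pi)=\ar(\C(\pi))$.
\end{lemma}
\begin{proof}
Only the unramified lines contribute to $\Phi^{I_F}$. If $q\equiv1$, every summand $[a,b]\otimes\chi$ is a cycle, so $U$ is bijective on $\Phi^{I_F}$. If $q\not\equiv1$, then $\V(\pi)=\V(Z(\n)^*)\oplus\V(\pi_2)$ by (Z1). By (Z3), the cycles on unramified lines make up exactly the unramified part of $\V(\pi_2)$. So $\Ker(U)^{I_F}$ is the sum of the characters $\nu^b\chi$ for $[a,b]_\chi\in\n$. The same description applies to $\pi^\ram$, and the lemma follows.
\end{proof}

\section{Fixed vectors and traces}

\subsection{Definitions and basic properties}

Let $C$ be a compact subgroup of $G_n$ and $V$ a representation of $C$. For $C'$ open in $C$, let $\tr_{C'}^C:V^{C'}\to V^C$ be the sum over $C/C'$. If $C$ is pro-$p$, we write $\av_C$ for the projector onto $V^C$. In general we put $\Tr_C(V)=\tr_{C'}^C(V^{C'})$ for any open pro-$p$ subgroup $C'$. This does not depend on $C'$, and agrees with the definition in the introduction. The following properties are immediate.
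\begin{enumerate}[(T1)]
\item The functor $\Tr_C$ preserves injections and surjections, and $\Tr_{C\times C'}=\Tr_C\circ\Tr_{C'}$. If the pro-order of $C$ is invertible in $R$, then $\Tr_C(V)=V^C$.
\item If $C_1\subseteq C$ is closed, then $\Tr_C(V)\subseteq\Tr_{C_1}(V)$. If $C_1$ is open, then $\tr_{C_1}^C$ maps $\Tr_{C_1}(V)$ onto $\Tr_C(V)$.
\item If $C=C_1C^+$ with $C^+$ normal and pro-$p$, then $\Tr_C(V)=V^C\cap\Tr_{C_1}(V)$.
\end{enumerate}

\subsection{Parabolic induction}

Put $M_\lambda=\bigoplus\oo/\pp^{\lambda_i}$. The completed Hall algebra consists of the formal sums $f=\sum f_\lambda[\lambda]$ with integer coefficients, with product $[\mu][\mu']=\sum g^\lambda_{\mu\mu'}[\lambda]$. Here $g^\lambda_{\mu\mu'}$ counts the submodules of $M_\lambda$ of type $\mu$ with quotient of type $\mu'$. This number vanishes unless $\lambda$ has size $|\mu|+|\mu'|$ and is dominated by $\mu+\mu'$, and it is $1$ for $\lambda=\mu+\mu'$ \cite[II.4]{Mac}.

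We say that $f$ has \emph{initial term} $\lambda$ if $f_\lambda=1$, and $f_\mu=0$ whenever $\mu<\lambda$ or $|\mu|<|\lambda|$. The order $<$ is compatible with addition, and $\lambda>\mu$ whenever $\lambda$ is strictly dominated by $\mu$. Hence initial terms add under multiplication. Also, $f\mapsto f^\cyc=\sum_{m\geq0}f_{(m)}t^m$ is a ring homomorphism to $\mathbb Z[[t]]$.

For an admissible representation $V$ of $G_n$, we put
\[\KK(V)=\sum_{r(\lambda)\leq n}\dim V^{K_n(\lambda)}\,[\lambda],\qquad \TT(V)=\sum_{r(\lambda)\leq n}\dim\Tr_{K_n(\lambda)}(V)\,[\lambda].\]
The next lemma is proved in \cite[\S5]{AKY} for complex representations.

\begin{lemma}\label{mackey}
We have $\KK(V_1\times V_2)=\KK(V_1)\KK(V_2)$ and $\TT(V_1\times V_2)=\TT(V_1)\TT(V_2)$.
\end{lemma}
\begin{proof}
Let $V_i$ be a representation of $G_{n_i}$, and let $P\subseteq K_n$ be the stabilizer of $\oo^{n_1}\subseteq\oo^n$. The group $K_n$ acts transitively on the surjections $\varphi:\oo^n\to M_\lambda$, and $K_n(\lambda)$ is a stabilizer. To $\varphi$ we attach $M'=\varphi(\oo^{n_1})$, of type $\mu$ say, with quotient of type $\mu'$. The submodules which arise are those with $r(\mu)\leq n_1$ and $r(\mu')\leq n_2$.

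Suppose that two surjections agree on $\oo^{n_1}$ and induce the same map $\oo^{n_2}\to M_\lambda/M'$. Their difference takes values in $M'$, so they differ by an element of the unipotent radical of $P$. It follows that $M'$ classifies the $P$-orbits. It also follows that the stabilizer $S$ of $\varphi$ in $P$ maps onto a conjugate of $K_{n_1}(\mu)\times K_{n_2}(\mu')$, with pro-$p$ kernel. By Mackey's formula this orbit contributes $(V_1\otimes V_2)^S$ to the fixed vectors, and $\Tr_S(V_1\otimes V_2)$ to the traces.
\end{proof}

\section{Hecke operators}

In this section we express $\KK$ and $\TT$ in terms of an exact functor, which we then study by reduction modulo $\ell$.

\subsection{Notations}

The Hecke algebra $H_a$ of $(G_a,\Iw_a)$ is generated by the usual elements $T_1,\dots,T_{a-1}$ and by commuting invertible elements $X_1,\dots,X_a$. We normalize these so that
\[X_1\cdots X_j=q^{-j(a-j)/2}[\Iw_at_j\Iw_a],\qquad T_iX_{i+1}T_i=qX_i.\]
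The subalgebra $H_a^+$ generated by the $T_i$ and the $X_j$, without the $X_j^{-1}$, is supported on $\Mat_a(\oo)$.

Fix $\lambda$, and put $r=r(\lambda)$, $a=n-r$ and $K=K_n(\lambda)$. We place $G_a$ in the upper left corner of $G_n$, and $\uu=\Mat_{a\times r}(\oo)$ in the upper right corner of the unipotent matrices. The upper left block defines a surjection $K\to\GL_a(k)$ with pro-$p$ kernel. Let $\Iw\subseteq K$ be the inverse image of the upper triangular Borel subgroup.

An element $g\in G_a\cap\Mat_a(\oo)$ contracts $\uu$ and expands the lower left block of $\Iw$. By the Iwahori decomposition, $h\mapsto\av_\uu\circ h$ is therefore an action of $H_a^+$ on $V^\Iw$, for any representation $V$ of $G_n$.

Put $\Lambda=\oo^a$. For $v\in V^{K_a}$ and a lattice $\Lambda'=g\Lambda$, write $v_{\Lambda'}=gv$. For $1\leq i\leq a$ we define
\[A_iv=\av_\uu\sum_{\Lambda'\subset\Lambda,\ \Lambda/\Lambda'\simeq k^i}v_{\Lambda'}.\]
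By the compatibility of the Bernstein and Satake isomorphisms, $A_i$ acts on $V^K$ as $q^{i(a-i)/2}$ times the $i$-th elementary symmetric polynomial in $X_1,\dots,X_a$. So the $A_i$ commute and preserve $V^K$. They preserve $\Tr_K(V)$ by (T2) and (T3).

\begin{definition}
Let $V$ be admissible. For $0\leq d\leq a$, let $V^K_d\subseteq V^K$ be the sum of the generalized eigenspaces on which the eigenvalue of $1+\sum A_iz^i$ has degree $d$ in $z$. We put $\Nil_\lambda(V)=V^K_0$, and $\Nil_\lambda(V)=0$ if $r(\lambda)>n$. We also put
\[\NN(V)=\sum_\lambda\dim\Nil_\lambda(V)\,[\lambda].\]
\end{definition}

\subsection{The nilpotent part}

The formula for $A_i$ only involves the group $G_a\ltimes\Mat_{a\times r}(F)$.

\begin{lemma}\label{sheaf}
Let $a,r\geq0$, let $V$ be a representation of $G_a\ltimes\Mat_{a\times r}(F)$, and let $v\in V$ be fixed by $K_a\ltimes\uu$. If $A_iv\in\Tr_{K_a}(V)$ for $1\leq i\leq a$, then $v\in\Tr_{K_a}(V)$.
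\end{lemma}
\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Let $\psi$ be a character of $F$ trivial on $\oo$ but not on $\pp^{-1}$. The characters of $\Mat_{a\times r}(F)$ trivial on $\uu$ are the maps $x\mapsto\psi(\mathrm{trace}(\xi x))$, for $\xi$ in the compact space $\Xi=\Hom_\oo(\Lambda,\oo^r)$. The space $V^\uu$ is the space of sections of a sheaf on $\Xi$, whose stalks are the twisted coinvariants $V_\xi$ \cite[\S1]{BZ}. We write $w(\xi)$ for the image of $w$ in $V_\xi$, and $1_\Omega$ for the projector attached to a compact open set $\Omega\subseteq\Xi$.

The group $S_\xi=\{g\in G_a:\xi g=\xi\}$ acts on $V_\xi$. Put $C_\xi=S_\xi\cap K_a$. If $\xi$ has rank $j$, a basis of $\Lambda$ adapted to $\Ker\xi$ gives
\[S_\xi\simeq G_{a-j}\ltimes\Mat_{(a-j)\times j}(F),\qquad C_\xi\simeq K_{a-j}\ltimes\Mat_{(a-j)\times j}(\oo).\]
We call $\xi$ \emph{good} if $v(\xi)\in\Tr_{C_\xi}(V_\xi)$.

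Suppose that $\xi$ is good. For a small principal congruence subgroup $K'$ of $K_a$, there is $u\in V^{K'\uu}$ such that $v$ and $w=\tr_{K'}^{C_\xi K'}u$ agree at $\xi$. Both vectors are fixed by $C_\xi K'$. Hence, for large $N$, they agree on $\omega=\xi C_\xi K'+\varpi^N\Xi$, and the translates of $\omega$ indexed by the cosets of $C_\xi K'$ in $K_a$ are disjoint. If $\Omega$ is their union, then $1_\Omega v=\tr_{K'}^{K_a}(1_\omega u)$. Thus the good points form a $K_a$-stable open set. If all points are good, then by compactness $\Xi$ is partitioned into finitely many $K_a$-stable compact open sets on which $v$ is a trace, and we are done.

Suppose now that there are bad points, and let $j$ be their minimal rank. The bad points of rank $j$ form a compact set. On it, the index of $\xi\Lambda$ in its saturation in $\oo^r$ is locally constant. Choose $\xi$ in this set with maximal index. By (T2),
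\[(A_iv)(\xi)=\sum_{\Lambda'}v_{\Lambda'}(\xi)\in\Tr_{C_\xi}(V_\xi),\]
and $v_{\Lambda'}(\xi)=g\cdot v(\xi g)$ for $\Lambda'=g\Lambda$. If $\xi\Lambda'\neq\xi\Lambda$, then $\xi g$ has rank $j$ and larger index, so it is good. In this case $v_{\Lambda'}(\xi)$ is a trace for $S_\xi\cap gK_ag^{-1}$. By (T2), the sum over the $C_\xi$-orbit of $\Lambda'$ lies in $\Tr_{C_\xi}(V_\xi)$.

The remaining lattices, those with $\xi\Lambda'=\xi\Lambda$, lie in the $S_\xi$-orbit of $\Lambda$. For $i\leq a-j$ their contribution is $q^{ij}A_i'v(\xi)$, where $A_i'$ is the operator attached to $S_\xi$. So all the $A_i'v(\xi)$ are traces. If $j\geq1$, then $\xi$ is good by induction and (T3). If $j=0$, then $A'_a$ is the action of the central element $\varpi$ of $G_a$, and again $\xi$ is good. This is a contradiction.
\end{proof}

\begin{prop}\label{exact}
For admissible $V$ we have $\Nil_\lambda(V)\subseteq\Tr_K(V)$. The functor $\Nil_\lambda$ is exact on admissible representations.
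\end{prop}
\begin{proof}
If the inclusion failed, $V^K/\Tr_K(V)$ would contain a non-zero vector killed by all the $A_i$. This contradicts Lemma \ref{sheaf} and (T3). Thus $\Nil_\lambda$ is a direct summand of the left exact functor $V\mapsto V^K$, and also of the functor $\Tr_K$, which preserves surjections.
\end{proof}

\subsection{The other parts}

For $V$ of finite length we define two finite length representations of $G_{n-d}$, by letting $K_d$ act through the first factor of the Levi subgroup:
\[J_dV=(r_dV)^{K_d},\qquad J_d^{\tr}V=\Tr_{K_d}(r_dV).\]

\begin{prop}\label{slopes}
We have $\KK(V)=\sum_d\NN(J_dV)$ and $\TT(V)=\sum_d\NN(J_d^{\tr}V)$. For $d\geq1$, the eigenvalues of $A_d$ on $V^K_d$ are eigenvalues of $t_d$ on $r_dV$ multiplied by powers of $\sqrt q$.
\end{prop}
\begin{proof}
Fix $\lambda$ and $d\leq a$. We show that $V_d^K$ and $V^K_d\cap\Tr_K(V)$ have the same dimensions as $\Nil_\lambda(J_dV)$ and $\Nil_\lambda(J^{\tr}_dV)$ respectively.

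Decompose $W=V^\Iw$ as $\bigoplus W_S$, for $S\subseteq\{1,\dots,a\}$, where $X_j$ is invertible on $W_S$ for $j\in S$ and nilpotent for $j\notin S$. Then $V_d^K=V^K\cap\bigoplus_{|S|=d}W_S$. Let $s_i=(i,i+1)$. If $s_iS=S$, then $T_i$ preserves $W_S$. Otherwise $X_i-X_{i+1}$ and $X_i-q^{\pm1}X_{i+1}$ are invertible on $W_S$. The usual intertwining element
\[\phi_i=T_i-(q-1)X_i(X_i-X_{i+1})^{-1}\]
is then an isomorphism from $W_S$ to $W_{s_iS}$. Put $S_0=\{1,\dots,d\}$, and let $D$ be the set of minimal length representatives of $\mathfrak S_a/(\mathfrak S_d\times\mathfrak S_{a-d})$. We note two consequences.
\begin{enumerate}[(a)]
\item A vector $v\in V_d^K$ is determined by its component $v_{S_0}$. Indeed, when $s_iS\neq S$, the equation $T_iv=qv$ gives $\phi_iv_S=(X_i-qX_{i+1})(X_i-X_{i+1})^{-1}v_{s_iS}$.
\item The operator $\sum_{y\in D}T_y$ is injective on $W_{S_0}$. Indeed, if $y_0$ is the longest element of $D$, its component in $W_{y_0S_0}$ is a composite of isomorphisms $\phi_i$.
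\end{enumerate}

Let $Q^+\subseteq Q\subseteq K$ be the inverse images of the unipotent radical and of the standard parabolic subgroup of type $(d,a-d)$ in $\GL_a(k)$. The group $Q^+$ is pro-$p$, and has an Iwahori decomposition with respect to $G_d\times G_{n-d}$. Let $\pr:V\to r_dV$ be the projection. By Jacquet's lemma \cite[II.3]{Vig96}, $\pr$ kills the part of $V^{Q^+}$ on which $[Q^+t_dQ^+]$ is nilpotent. It maps the part on which this operator is invertible isomorphically onto the vectors of $r_dV$ fixed by the Levi part of $Q^+$. All of this is equivariant for $Q/Q^+$.

On $W\subseteq V^{Q^+}$, the operator $[Q^+t_dQ^+]$ is a non-zero multiple of $X_1\cdots X_d$. So $\pr$ identifies $\bigoplus_{S\supseteq S_0}W_S$ with the vectors fixed by the Levi part of $\Iw$. It commutes with $T_i$ for $i\neq d$. Up to powers of $\sqrt q$, it takes $X_1\cdots X_d$ to $t_d$ and $X_1\cdots X_{d+1}$ to $t_dX_1'$, where the $X'_j$ are the operators attached to $G_{n-d}$ and $\lambda$. Hence it takes $X_{d+j}$ to a non-zero multiple of $X'_j$, and maps $W_{S_0}$ onto the subspace where all the $X'_j$ are nilpotent. The assertion on eigenvalues follows. The Levi part of $Q$ is $K_d\times K_{n-d}(\lambda)$, so by (T1) and Proposition \ref{exact} we obtain isomorphisms
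\[W_{S_0}\cap V^Q\simeq\Nil_\lambda(J_dV),\qquad W_{S_0}\cap\Tr_Q(V)\simeq\Nil_\lambda(J_d^{\tr}V).\]

For $v\in V^K_d$ we have $\pr(v)=\pr(v_{S_0})$. By (a), $\pr$ embeds $V_d^K$ in $\Nil_\lambda(J_dV)$, and by (T2) it sends traces into $\Nil_\lambda(J_d^{\tr}V)$. Conversely, $\tr_Q^K=\sum_{y\in D}T_y$ on $V^Q$. By (b) this map embeds $W_{S_0}\cap V^Q$ in $V_d^K$, and it sends traces to traces. The dimensions therefore agree.
\end{proof}

\begin{cor}\label{nounram}
If $\pi$ is irreducible and its cuspidal support contains no unramified character, then $\KK(\pi)=\TT(\pi)=\NN(\pi)$.
\end{cor}
\begin{proof}
A non-zero $\Iw_d$-fixed vector in $r_d\pi$ gives an embedding of $\pi$ in some $\chi_1\times\dots\times\chi_d\times\sigma$, with the $\chi_i$ unramified characters. So $J_d\pi=0$ for $d\geq1$.
\end{proof}

\subsection{Reduction modulo $\ell$}

By Proposition \ref{exact}, $\NN$ defines an additive map on $\mathcal R_R$.

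\begin{prop}\label{ring}
The map $\NN$ is a ring homomorphism. If $\tilde\m$ is obtained by lifting the segments of an $\ell$-modular multisegment $\m$, then $\NN(I(\m))=\NN(I(\tilde\m))$.
\end{prop}
\begin{proof}
First take $R=\Ql$. Then $\KK$ is a ring homomorphism on $\mathcal R_R$ by Lemma \ref{mackey}, and so is $J=\sum_dJ_d$ by the geometric lemma. As $J$ is the identity plus terms which lower the degree, it is bijective. So $\NN=\KK\circ J^{-1}$ is multiplicative.

Let $\mathfrak L$ be a stable $\Zl$-lattice in $I(\tilde\m)$, with reduction $\overline{\mathfrak L}$. By (Z4), $\overline{\mathfrak L}$ has the class of $I(\m)$. Let $\mathfrak L_0$ be the direct summand of $\mathfrak L^K$ on which the $A_i$ are topologically nilpotent. The reduction of $\mathfrak L^K$ embeds in $\overline{\mathfrak L}^K$, and contains all the traces. By Proposition \ref{exact}, the reduction of $\mathfrak L_0$ is therefore $\Nil_\lambda(\overline{\mathfrak L})$.

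The eigenvalues of $t_d$ on $r_dI(\tilde\m)$ are units, because the cuspidal support is integral. By Proposition \ref{slopes}, $\mathfrak L_0$ spans $\Nil_\lambda(I(\tilde\m))$. This proves the second assertion. Multiplicativity for $R=\Fl$ follows, as the $I(\m)$ form a basis.
\end{proof}

\begin{prop}\label{initial}
Let $\sigma$ be an irreducible $\Fl$-representation of $G_n$.
\begin{enumerate}[(1)]
\item The series $\NN(\sigma)^\cyc$ is $t^{n+\sw(\sigma)}(1-t)^{-n}$ if $\sigma$ is generic, and is $0$ otherwise.
\item If $F$ has characteristic zero, then $\NN(\sigma)$ has initial term $\kappa(\sigma)$.
\end{enumerate}
\end{prop}
\begin{proof}
We start with $\sigma=Z(\Delta)$, where $\Delta=[a,b]_\rho$ has length $l$. If $\rho$ is an unramified character, then $\sigma$ and all the $J_d\sigma$ are unramified characters. Proposition \ref{slopes} and induction give $\NN(\sigma)=\sum_{r(\lambda)=l}[\lambda]$, and both assertions hold.

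Otherwise, let $\tilde\Delta=[a,b]_{\tilde\rho}$ be a lift. The conductor of $\tilde\rho$ is $c=\deg\rho+\sw(\rho)$, and $\NN(\sigma)=\KK(Z(\tilde\Delta))$ by Proposition \ref{ring} and Corollary \ref{nounram}. This series has initial term $(c,\dots,c)$, with $l$ parts, by \cite[Theorem 1.1 and \S2.3]{AKY}. This gives (2).

By \cite{JPSS,Ree}, a generic $\ell$-adic representation of $G_n$ of conductor $c'$ has $\KK^\cyc=t^{c'}(1-t)^{-n}$. This gives (1) for $l=1$. For $l\geq2$, the generic subquotient of $\nu^a\tilde\rho\times\dots\times\nu^b\tilde\rho$ has conductor $lc$. By Lemma \ref{mackey} it accounts for all of $\KK^\cyc$ of this product, so $\KK(Z(\tilde\Delta))^\cyc=0$.

Now let $\sigma=Z(\m)$. The coefficients of $\NN$ are non-negative on actual representations, so $\NN(\sigma)\leq\NN(I(\m))$ coefficientwise. If $\sigma$ is not generic, some segment has length at least two, and $\NN(\sigma)^\cyc=0$. If $\sigma$ is generic, it is the only generic subquotient of $I(\m)$, and (1) follows by multiplicativity.

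For (2) we may assume that $\m$ lies on one line, so that $\kappa(\sigma)=c\,\mu(\m)$. This is the initial term of $\NN(I(\m))$, which gives the required vanishing for $\NN(\sigma)$. Every other subquotient $\sigma'$ of $I(\m)$ has $\kappa(\sigma')>\kappa(\sigma)$ by (Z1). By the vanishing just proved, $\sigma'$ does not contribute to the coefficient of $[\kappa(\sigma)]$. This coefficient is therefore $1$ in $\NN(\sigma)$.
\end{proof}

\section{Spherical vectors in Jacquet modules}

In this section $R=\Fl$ and $q\not\equiv1$, so that Iwahori subgroups have invertible pro-order. We determine the last non-zero $J_d^{\tr}\pi$ when $\pi$ has an Iwahori-fixed vector.

\subsection{Modules over the affine Hecke algebra}

Let $H_{[i,j]}\subseteq H_n$ be generated by $X_i^{\pm1},\dots,X_j^{\pm1}$ and $T_i,\dots,T_{j-1}$. Let $\mathcal Z_d$ be the algebra of symmetric Laurent polynomials in $X_1,\dots,X_d$. Put $x_d=\sum_{w\in\mathfrak S_d}T_w$ and
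\[\tau_i=1+T_i+T_{i-1}T_i+\dots+T_1\cdots T_i,\qquad\tau_0=1,\]
so that $x_{i+1}=\tau_ix_i$.

\begin{lemma}\label{garnir}
Let $L$ be a simple $H_n$-module, and let $h\leq n$ be maximal with $x_hL\neq0$. Then $x_hL$ is a simple $H_{[h+1,n]}$-module, and $x_dL=H_{[d+1,n]}\,x_hL$ for all $d\leq h$.
\end{lemma}
\begin{proof}
Let $M\subseteq x_hL$ be a non-zero subspace stable under $\mathcal Z_h$ and $H_{[h+1,n]}$. We claim that
\begin{equation}\label{straighten}
\tau_i\,H_{[i+1,n]}M\subseteq H_{[i+2,n]}M\qquad(0\leq i<h).
\end{equation}
As a left $H_{[i+2,n]}$-module, $H_{[i+1,n]}$ is spanned by the elements $T_{i+1}\cdots T_{m-1}X_m^s$, for $i+1\leq m\leq n$ and $s\in\mathbb Z$. Since $\tau_i$ commutes with $H_{[i+2,n]}$, it is enough to treat $w=\tau_iT_{i+1}\cdots T_{m-1}X_m^sv$ with $v\in M$.

If $m>h$, then $v'=T_{h+1}\cdots T_{m-1}X_m^sv$ lies in $M$, and $\tau_hv'\in x_{h+1}L=0$. Hence
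\[w=\sum_{j=1}^{i+1}T_j\cdots T_hv'=-v'-\sum_{j=i+2}^hT_j\cdots T_hv'\in H_{[i+2,n]}M.\]

If $m\leq h$, we use that $T_jv=qv$ for $j<h$. This shows that $T_{i+1}\cdots T_{m-1}X_m^sv$ lies in $R[X_{i+1}^{\pm1},\dots,X_h^{\pm1}]v$. So it is enough to treat $\tau_iX_{i+1}^sv$. Identify the $H_{i+1}$-module induced from the character $T_j\mapsto q$ with $R[X_1^{\pm1},\dots,X_{i+1}^{\pm1}]$. In this module
\[(T_j-q)f=(f-s_jf)\,\frac{qX_{j+1}-X_j}{X_j-X_{j+1}}.\]
The vector $\tau_iX_{i+1}^s$ is killed by $T_j-q$ for all $j\leq i$, so it is a symmetric polynomial. Thus $\tau_iX_{i+1}^sv\in\mathcal Z_{i+1}v$. As $\mathcal Z_{i+1}\subseteq R[X_{i+2}^{\pm1},\dots,X_h^{\pm1}]\mathcal Z_h$, this proves \eqref{straighten}.

Since $L=H_nM$, applying \eqref{straighten} repeatedly gives $x_dL=\tau_{d-1}\cdots\tau_0H_nM\subseteq H_{[d+1,n]}M$. The opposite inclusion is clear. For $d=h$ we obtain $M=x_hL$. So $x_hL$ is simple over $\mathcal Z_h\otimes H_{[h+1,n]}$, and $\mathcal Z_h$ acts on it by scalars.
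\end{proof}

\subsection{Derivatives}

Passing to Iwahori-fixed vectors identifies the irreducible representations having such vectors with the simple $H_n$-modules. It also identifies $r_d$ with restriction to $H_d\otimes H_{n-d}$ \cite[I--II]{Vig98}. By (T1) and (T2) we have $J_d^{\tr}V=x_d(r_dV)^{\Iw_d}$, whose Iwahori-fixed vectors are $x_dV^{\Iw_n}$.

Let $\mathcal P$ be the class of finite length representations which are both a subrepresentation and a quotient of representations filtered by unramified principal series. It contains the irreducible representations with an Iwahori-fixed vector. By the geometric lemma, if $V\in\mathcal P$, then the image of any element of $H_d$ acting on $(r_dV)^{\Iw_d}$ is in $\mathcal P$. The same holds for the second factor of the Levi subgroup. By Frobenius reciprocity and duality:
\begin{equation}\label{dagger}
\text{every non-zero subrepresentation or quotient of $V\in\mathcal P$ has an Iwahori-fixed vector.}
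\end{equation}

Let $B$ be the upper triangular Borel subgroup of $\GL_j(k)$, and $\epsilon_B$ its idempotent. Let $\epsilon_\psi$ be the idempotent of a non-degenerate character of the opposite unipotent radical. With $G_j$ now the second factor, we put
\[D_jV=\epsilon_\psi(r_{n-j}V)^{K_j^1},\qquad y_j=\sum_{w\in\mathfrak S_j}(-q)^{-l(w)}T_w.\]
The functor $D_j$ is exact and commutes with the $J_d$.

\begin{lemma}\label{derivative}
Let $V$ have finite length, and suppose that the supercuspidal supports of its subquotients consist of unramified characters. Then $D_jV=V^{(j)}$ in $\mathcal R_R$. If $V\in\mathcal P$, then $D_jV\simeq y_j(r_{n-j}V)^{\Iw_j}$.
\end{lemma}
\begin{proof}
For the first assertion we compare two additive functions of a representation $\alpha$ of $G_j$: the dimension of $\epsilon_\psi\alpha^{K_j^1}$, and that of the space of Whittaker functionals. It is enough to take $\alpha=I(\m)$ with $\m$ unramified. Both functions are then $1$ if all segments have length one, and $0$ otherwise.

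The element $\epsilon_B\epsilon_\psi\epsilon_B$ of the finite Hecke algebra is killed by every $1+T_i$, and its coefficient at the identity is a power of $q$. So it is a non-zero multiple of $y_j$. On the projective module $Y=R[\GL_j(k)/B]$, the idempotent $\epsilon_\psi$ has rank one and $y_j$ is non-zero. Hence $\epsilon_\psi:Y^B\to\epsilon_\psi Y$ is surjective, and $\epsilon_B:\epsilon_\psi Y\to Y^B$ is injective. The first property passes to quotients, and the second to submodules. If $V\in\mathcal P$, then $(r_{n-j}V)^{K_j^1}$ is both a quotient and a submodule of direct sums of copies of $Y$. So $\epsilon_B$ gives the required isomorphism.
\end{proof}

\begin{prop}\label{top}
Let $\n$ be an unramified multisegment with $h$ segments and no period. Put $\pi=Z(\n)^*$ and $\sigma=Z(\n^-)^*$. Then:
\begin{enumerate}[(1)]
\item $J_d^{\tr}\pi=0$ for $d>h$, and $J_h^{\tr}\pi\simeq\sigma$;
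\item for $d<h$, each irreducible subquotient of $J_d^{\tr}\pi$ is a subquotient of $\sigma\times\alpha$, for some irreducible representation $\alpha$ of $G_{h-d}$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $L=\pi^{\Iw_n}$ and $L^*=Z(\n)^{\Iw_n}$. On Iwahori-fixed vectors, the Zelevinsky involution is the twist by the automorphism $T_i\mapsto q-1-T_{n-i}$, $X_i\mapsto X_{n+1-i}$ of $H_n$ \cite{Vig97,MS15}. This automorphism takes $x_d$ to a non-zero multiple of $y_d$, placed in the last $d$ positions. So the $H_{n-d}$-module $x_dL$ is the twist of $y_dL^*$.

By Lemma \ref{derivative}, $y_dL^*$ is the space of Iwahori-fixed vectors of $D_dZ(\n)$. By (Z2) and (Z3), it is zero for $d>h$, and for $d=h$ it has $Z(\n^-)^{\Iw_{n-h}}\neq0$ as a subquotient. Lemma \ref{garnir} now shows that $x_hL$ is simple, hence isomorphic to $\sigma^{\Iw_{n-h}}$. By \eqref{dagger}, a member of $\mathcal P$ is zero if its Hecke module is zero, and irreducible if its Hecke module is simple. This proves (1).

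For (2), put $Y=J_d^{\tr}\pi$. The $\Iw_{h-d}$-fixed vectors of $r_{h-d}Y$ form the space $x_d(r_h\pi)^{\Iw_h}$, which contains $J_h^{\tr}\pi\simeq\sigma$. Let $S$ be the representation of $G_{h-d}\times G_{n-h}$ generated by this copy of $\sigma$. Its restriction to $G_{n-h}$ is a sum of copies of $\sigma$, so its irreducible subquotients have the form $\alpha\otimes\sigma$.

By second adjointness \cite[II.3.8]{Vig96}, the inclusion $S\subseteq r_{h-d}Y$ corresponds to a map to $Y$ from the representation induced from $S$ along the opposite parabolic subgroup. Its image $Y'$ satisfies $S\subseteq r_{h-d}Y'$. So the Hecke module of $Y'$ contains $x_hL$, and is all of $x_dL$ by Lemma \ref{garnir}. By \eqref{dagger} we have $Y'=Y$.
\end{proof}

\section{Newforms and conductors}

\subsection{Generic representations}

\begin{thm}\label{generic}
If $\pi$ is a generic $\Fl$-representation of $G_n$, then
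\[\sum_{m\geq0}\dim\pi^{K_n(m)}\,t^m=\frac{t^{c(\pi)}}{(1-t)^n}.\]
\end{thm}
\begin{proof}
Let $\St(a,\chi)$ be the generic subquotient of $\chi\times\nu\chi\times\dots\times\nu^{a-1}\chi$. By the classification of generic representations recalled in \cite[\S6.1]{KM},
\[\pi=\St(a_1,\chi_1)\times\dots\times\St(a_s,\chi_s)\times\pi_2.\]
Here the $\chi_i$ are unramified characters, $1\leq a_i<e$, and $\pi_2$ is generic with no unramified character in its cuspidal support.

If $q\not\equiv1$, the nilpotent part of $\C(\pi)$ on the unramified lines is $\bigoplus[0,a_i-1]\otimes\chi_i$ by \cite[\S6.3]{KM}, so $s=h(\pi)$. If $q\equiv1$, the $\chi_i$ are distinct, and the multiplicity of each unramified character in the supercuspidal support of $\pi_2$ is divisible by $\ell$. So $s=b(\pi)$. In both cases Lemma \ref{kernel} gives $c(\pi)=n+\sw(\pi)-s$.

Let $1\leq a<e$. By \cite[\S\S7--8]{MS14}, $\St(a,\chi)$ corresponds to the sign character of $H_a$, and
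\[r_d\St(a,\chi)=\St(d,\nu^{a-d}\chi)\otimes\St(a-d,\chi).\]
If $2\leq d\leq a$, then $e>2$, so $q\not\equiv-1$ and the first factor has no $K_d$-fixed vector. Propositions \ref{slopes} and \ref{initial} give
\[\KK(\St(a,\chi))^\cyc=\frac{t^a}{(1-t)^a}+\frac{t^{a-1}}{(1-t)^{a-1}}=\frac{t^{a-1}}{(1-t)^a}.\]
By Corollary \ref{nounram} and Proposition \ref{initial}, $\KK(\pi_2)^\cyc=t^{n_2+\sw(\pi)}(1-t)^{-n_2}$, where $n_2=\deg\pi_2$. We conclude by Lemma \ref{mackey}.
\end{proof}

\begin{cor}\label{cuspidal}
Let $\rho$ be a cuspidal $\Fl$-representation of $G_n$ with $n\geq2$, and $\tilde\rho$ a cuspidal lift. Then $\dim\rho^{K_n(m)}=\dim\tilde\rho^{K_n(m)}$ for all $m$.
\end{cor}
\begin{proof}
Both representations have conductor $n+\sw(\rho)$.
\end{proof}

\begin{rem}
If $q\not\equiv1$ and $a<e$, then $K_a$ has invertible pro-order. By Lemma \ref{mackey} and Corollary \ref{nounram}, $\KK(\pi)=\TT(\pi)$ for every generic $\pi$. So in this case the next theorem holds for fixed vectors as well.
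\end{rem}

\subsection{Irreducible representations}

\begin{thm}\label{general}
Suppose that $F$ has characteristic zero, and let $\pi$ be an irreducible $\Fl$-representation of $G_n$. Then $\TT(\pi)$ has initial term $\lambda_\pi=\kappa(\pi^\ram)$, and $|\lambda_\pi|=\ar(\C(\pi))$.
\end{thm}
\begin{proof}
The last equality is Lemma \ref{kernel}.

Suppose that $q\equiv1$. The trace from $1+\pp$ to $\oo^\times$ is zero on an unramified character. Together with Corollary \ref{nounram}, this gives $\TT(\rho)=\NN(\rho)$ for every cuspidal $\rho$. Embed $\pi$ in a product of cuspidal representations. By (T1), Lemma \ref{mackey} and Proposition \ref{initial}, $\TT(\pi)$ has no term of size less than $n+\sw(\pi)$. If $J_d^{\tr}\pi$ had an irreducible subquotient $\sigma$ with $d\geq1$, then by Proposition \ref{slopes} there would be a term of size $|\kappa(\sigma)|\leq n-d+\sw(\pi)$. So $\TT(\pi)=\NN(\pi)$, which has initial term $\kappa(\pi)$.

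Suppose that $q\not\equiv1$. Write $\pi=\pi_1\times\pi_2$ with $\pi_1=Z(\n)^*$ as in (Z3), and put $\sigma=Z(\n^-)^*$ and $h=h(\pi)$. By Propositions \ref{slopes} and \ref{top},
\[\TT(\pi_1)=\NN(\sigma)+\sum_{d<h}\NN(J_d^{\tr}\pi_1).\]
By Propositions \ref{ring} and \ref{top}, the last sum is bounded coefficientwise by a finite sum of products $\NN(\sigma)\NN(\alpha)$, with $\deg\alpha\geq1$. Such a product has initial term $\kappa(\sigma)+\kappa(\alpha)$. This exceeds $\kappa(\sigma)$ both in size and for the order $<$. So $\TT(\pi_1)$ has the same initial term as $\NN(\sigma)$. Therefore $\TT(\pi)=\TT(\pi_1)\NN(\pi_2)$ has the same initial term as $\NN(\sigma\times\pi_2)=\NN(\pi^\ram)$, namely $\kappa(\pi^\ram)$.
\end{proof}

\subsection{Examples}

\begin{ex}
Suppose that $q\not\equiv1$.
\begin{enumerate}[(1)]
\item The representation $\rho=\St(e,1)$ is cuspidal. Its $\V$-parameter is $\bigoplus_{i=0}^{e-1}\nu^i$ with the zero operator, and has conductor $0$. The operator of $\C(\rho)$ is bijective, so $c(\rho)=e$, as found in \cite{GK}.
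\item Let $\pi$ be the trivial representation of $G_n$, with $n\geq e$. It has fixed vectors at every level. It has non-zero traces exactly when $|\GL_{n-r(\lambda)}(k)|$ is prime to $\ell$, that is, when $n-r(\lambda)<e$. So $\lambda_\pi=(1,\dots,1)$, with $n-e+1$ parts.
\end{enumerate}
\end{ex}

Our last example shows that the theorem of \cite{AKY} is false for fixed vectors modulo $\ell$.

\begin{ex}\label{counter}
Let $F$ have characteristic zero, with $\ell$ odd and $q\equiv-1$. Let $L$ have as basis the non-crossing pairings of six points:
\[\begin{gathered}v_1=(12)(34)(56),\quad v_2=(14)(23)(56),\quad v_3=(12)(36)(45),\\ v_4=(16)(23)(45),\quad v_5=(16)(25)(34).\end{gathered}\]
Let $f_1,\dots,f_5$ be the Temperley--Lieb generators, acting on $L$ with loop value $0$. We make $L$ an $H_6$-module by $1+T_i\mapsto\sqrt q\,f_i$ and $X_1\mapsto1$. Then $y_2$ acts as $\sqrt q\,f_i$ in positions $i,i+1$, and $y_3$ acts as zero. A direct computation shows that $L$ is simple, that $\Ker f_1\cap\Ker f_2$ is spanned by $v=v_2+v_3-v_5$, and that
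\[f_3v=2v_1,\qquad f_5L=\langle v_1,v_2\rangle,\qquad f_3f_5L=\langle v_1\rangle,\qquad f_1v_1=0.\]
Let $\pi$ be the irreducible representation of $G_6$ with Hecke module $L$.

In a member of $\mathcal P$, an Iwahori-fixed vector is fixed by $K_d$ if and only if $T_i$ acts on it by $q$ for all $i<d$, since this holds in $R[\GL_d(k)/B]$. So $v$ is fixed by $K_6(1,1,1)$, and $J_d\pi=0$ for $d>3$. As $v\notin f_5L$ and $y_3L=0$, Lemma \ref{derivative} gives $D_2J_3\pi=D_3J_3\pi=0$. By (Z2), every irreducible subquotient of $J_3\pi$ has a single segment, so has $\kappa=(1,1,1)$. By Propositions \ref{slopes} and \ref{initial}, $\pi^{K_6(\lambda)}=0$ when $r(\lambda)\leq2$ and $|\lambda|\leq3$.

On the other hand, $v_1$ gives a non-zero vector of $J_2D_2D_2\pi=D_2D_2J_2\pi$. So $J_2\pi$ has a subquotient $Z(\m)$ with $D_2D_2I(\m)\neq0$. The segments of $\m$ then have length at most two, and $\pi$ has fixed vectors at some level with at most two parts.

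Thus the first level for the order $<$ at which $\pi$ has fixed vectors has size at least $4$, although $\pi$ has fixed vectors at a level of size $3$.
\end{ex}

\begin{rem}\label{last}
Let $F$ have characteristic zero, let $\pi$ be irreducible, and let $d(\pi)$ be maximal with $J_{d(\pi)}\pi\neq0$. Representations with a $K_d^1$-fixed vector have Swan conductor zero, so every irreducible subquotient of $J_d\pi$ has the same Swan conductor as $\pi$. Propositions \ref{slopes} and \ref{initial} then give
\[\min\{|\lambda|:\pi^{K_n(\lambda)}\neq0\}=n+\sw(\pi)-d(\pi).\]
We have no description of $d(\pi)$ in terms of $\C(\pi)$ for general non-generic $\pi$.
\end{rem}

\end{document}
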